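\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\m}{\mathfrak m}

\title{Asymptotic stability of generalized Korteweg--de Vries equations at all critical lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $y_t+y_x+y_{xxx}+f(y)_x=0$ on $(0,L)$ with $y(t,0)=y(t,L)=y_x(t,L)=0$. At a critical length, the linearized equation has a space of undamped solutions, whose dimension can be arbitrarily large. We prove that the nonlinear term restores local asymptotic stability at every critical length, unless the Taylor series of $f$ lies in a set of infinite codimension. For the modified Korteweg--de Vries equation, of either sign, we prove stability at every critical length with the sharp decay rate $t^{-1/4}$. No numerical or arithmetic condition on $L$ is needed. The classical equation is covered after adding any nonzero term of sufficiently high order. Without such a term we prove only an alternative: small solutions decay polynomially, or some of them conserve their norm.
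\end{abstract}

\section{Introduction}

The Korteweg--de Vries (KdV) equation \cite{KV} describes long waves in which weak dispersion balances weak nonlinearity. It is the case $f(s)=s^2/2$ of the generalized equation, which we consider on a bounded interval:
\begin{equation}\label{kdv}
\left\{
\begin{array}{l}
y_t+y_x+y_{xxx}+f(y)_x=0,\quad t>0,\ x\in(0,L),\\
y(t,0)=y(t,L)=y_x(t,L)=0,\quad t>0,\\
y(0,x)=y_0(x),\quad x\in(0,L).
\end{array}\right.
\end{equation}
The case $f(s)=\pm s^3$ is the modified KdV equation. By a \emph{flux} we mean a function $f\in C^\infty(\R;\R)$ such that
\begin{equation}\label{flux}
f(0)=f'(0)=0,\qquad |f''(s)|\le C(1+|s|).
\end{equation}
The growth condition lets us work in $L^2(0,L)$, whose norm is written $\|\cdot\|$. It does not restrict $f$ near $0$.

Rosier \cite{R} showed that the linear equation, controlled through $y_x(t,L)$, is exactly controllable if and only if $L$ is outside the set of critical lengths
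\[
\mathcal N:=\Big\{2\pi\sqrt{(j^2+jl+l^2)/3};\ j,l\in\N^*\Big\}.
\]
For $L\in\mathcal N$, a finite-dimensional space $M\subset L^2(0,L)$ is missed. Its dimension is the number of pairs $(j,l)$ which represent $L$, and this number is unbounded. The effect of the nonlinear term on these directions was studied by power series expansions in \cite{CC04,C07,CC09}. Obstructions to controllability were found in \cite{CKN,ZL}.

The same space appears in the stability problem. Solutions of \eqref{kdv} satisfy
\begin{equation}\label{energy}
\|y(\tau)\|^2+\int_0^\tau y_x(t,0)^2\,dt=\|y_0\|^2,
\end{equation}
so the origin is stable. If $L\notin\mathcal N$, small solutions decay exponentially \cite{PVZ}. If $L\in\mathcal N$, the linear solutions issued from $M$ keep their norm. The question, which goes back to \cite{PVZ}, is whether the nonlinear term makes them decay.

For the KdV flux, Chu, Coron and Shang \cite{CCS} gave a positive answer when $\dim M=1$. Tang, Chu, Shang and Coron \cite{TCSC} treated $L=2\pi\sqrt{7/3}$, where $\dim M=2$, and asked about the other lengths, in particular those with $\dim M>2$. Nguyen \cite{N} obtained the rate $t^{-1/2}$ when $\dim M$ is even and certain exponential sums do not vanish, and he checked this condition numerically on a finite range of lengths. Lengths close to $\mathcal N$ are studied in \cite{NX}. For other fluxes, stabilization by an additional internal damping is proved in \cite{RZ,LP}. We know of no earlier decay result for them at critical lengths without damping.

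This paper treats all critical lengths. For an integer $m\ge2$, consider the following property, which implies local asymptotic stability.
\begin{itemize}
\item[$(\D_m)$] There exist $\delta,C>0$ such that every solution of \eqref{kdv} with $\|y_0\|\le\delta$ satisfies
\[
\|y(t)\|\le\frac{C\|y_0\|}{\big(1+t\|y_0\|^{2m-2}\big)^{1/(2m-2)}},\qquad\forall t\ge0.
\]
\end{itemize}
The first result settles the question for the modified KdV equation.

\begin{thm}\label{cubic}
Let $f$ be a flux with $f''(0)=0$ and $f'''(0)\ne0$. Then $(\D_3)$ holds for every $L\in\mathcal N$. The rate is sharp: there exists $c>0$ such that, for every sufficiently small $y_0\in M$,
\begin{equation}\label{lower}
\|y(t)\|\ge\frac{c\|y_0\|}{(1+t\|y_0\|^4)^{1/4}},\qquad\forall t\ge0.
\end{equation}
\end{thm}

The second result concerns arbitrary fluxes.

\begin{thm}\label{general}
Let $L\in\mathcal N$ and let $f_0$ be any flux. There exists $m_0=m_0(f_0,L)$ such that $(\D_m)$ holds for every flux $f$ of the form
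\begin{equation}\label{pert}
f(s)=f_0(s)+\mu s^m+O(s^{m+1})\quad\text{as }s\to0,
\end{equation}
with $\mu\ne0$ and $m\ge m_0$.
\end{thm}

Call a formal power series \emph{exceptional} if it is the Taylor series of a flux which, for some $L>0$, has none of the properties $(\D_m)$. Exceptional series have infinite codimension, in the sense of the first assertion below.

\begin{cor}\label{codim}
\begin{enumerate}
\item The set of exceptional series is a countable union of sets on each of which a fixed finite number of coefficients determines the whole series.
\item For every flux $f_0$ and every $n$, there is a flux $f=f_0+O(s^n)$, with $f-f_0$ arbitrarily small in $C^\infty$, for which the origin is locally asymptotically stable for every $L>0$.
\end{enumerate}
\end{cor}

Finally, for the KdV and Gardner equations, polynomial decay is the only way in which asymptotic stability can occur.

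\begin{thm}\label{alternative}
Let $f(s)=\alpha s^2+\beta s^3$ and $L\in\mathcal N$. Either $(\D_m)$ holds for some $m$, or there are arbitrarily small $y_0\ne0$ such that $\|y(t)\|=\|y_0\|$ for all $t\ge0$.
\end{thm}

\begin{rem}\label{short}
These results fall short of deciding the case $f(s)=s^2/2$ at every critical length, since Theorem~\ref{general} says nothing about $f_0$ itself. Nguyen's sufficient condition for that flux is a question of transcendence theory, of the kind governed by Schanuel's conjecture. (A proposed proof of this conjecture is reported in \cite{Sch}.) No transcendence result is used here.
\end{rem}

The proofs bound the dissipation in \eqref{energy} from below, as in \cite{N}, and use a formal version of the center manifold of \cite{CCS,TCSC}. Theorem~\ref{cubic} comes from the multiplier $2u_x+3u_t$, where $u$ is the undamped part of the solution. This multiplier is orthogonal to $M$, and its pairing with the cubic term has a sign for every length.

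Theorem~\ref{general} combines two facts. First, the boundary output produced by $f_0$ can cancel only finitely many frequencies, however degenerate $f_0$ is. Here we use the classical device of the ascending chain of Lie derivatives; see for instance \cite{NY}. Second, $u^m$ concentrates at finitely many points as $m\to\infty$, and such a source radiates at arbitrarily high frequencies. Damping by radiation of harmonics is the mechanism of the nonlinear Fermi golden rule \cite{S,SW}, where the nonvanishing of the radiation is usually a hypothesis.

The paper is organized as follows. Section~\ref{prelim} collects properties of the linear and nonlinear equations. Section~\ref{main} contains the proofs of the theorems, and Section~\ref{concl} states some remaining questions. Two computations on the undamped solutions are placed in the appendix.

\section{Preliminaries}\label{prelim}

We fix $L=2\pi\sqrt{N/3}\in\mathcal N$, where $N$ is an integer, and set $T:=2\pi(3N)^{3/2}$.

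\subsection{Some properties of the linearized equation}

Let $\A\varphi:=-\varphi'-\varphi'''$, with domain
\[
D(\A):=\{\varphi\in H^3(0,L);\ \varphi(0)=\varphi(L)=\varphi'(L)=0\}.
\]
We write $\gamma y:=y_x(\cdot,0)$ and
\[
\B_\tau:=C([0,\tau];L^2(0,L))\cap L^2(0,\tau;H^1_0(0,L)).
\]

\begin{prop}[\cite{R}]\label{linear}
The operator $\A$ generates a contraction semigroup $S(t)$. For $y_0\in L^2(0,L)$ and $F\in L^1(0,\tau;L^2(0,L))$, the mild solution of $y_t=\A y+F$, $y(0)=y_0$, satisfies
\begin{gather*}
\|y\|_{\B_\tau}+\|\gamma y\|_{L^2(0,\tau)}\le C_\tau\big(\|y_0\|+\|F\|_{L^1L^2}\big),\\
\|y(\tau)\|^2+\|\gamma y\|^2_{L^2(0,\tau)}=\|y_0\|^2+2\int_0^\tau\!\!\int_0^LFy\,dx\,dt.
\end{gather*}
\end{prop}

Put $P(\kappa):=\kappa^3-\kappa$ and $e_\kappa(t,x):=e^{i(\kappa x+P(\kappa)t)}$. Let $\Omega$ be the set of real $\omega$ for which $P(\kappa)=\omega$ has three distinct real roots with a common value of $e^{i\kappa L}$. These triples of roots are
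\[
(3N)^{-1/2}\{-(2j+l),\ j-l,\ j+2l\},\qquad j,l\in\N^*,\quad j^2+jl+l^2=N.
\]
Thus $\Omega$ is a symmetric subset of $\frac{2\pi}T\Z\cap(-1,1)$, and $0\in\Omega$ exactly when $L\in2\pi\N$. Set
\[
\varphi_\omega(x):=\sum_{P(\kappa)=\omega}\frac{e^{i\kappa x}}{P'(\kappa)},\qquad\omega\in\Omega.
\]
Then $\A\varphi_\omega=i\omega\varphi_\omega$, and $\varphi_\omega,\varphi_\omega'$ vanish at both ends by Lemma~\ref{sums}. In particular $\varphi_0=\cos x-1$. The space $M$ consists of the real functions in the span of the $\varphi_\omega$. Let $\Pi$ and $\Pi^\perp$ be the orthogonal projections onto $M$ and $M^\perp$.

The next statement is the dual form of exact controllability in $M^\perp$, after the reflection $x\mapsto L-x$, which preserves $M$.

\begin{prop}[\cite{R,C07,CC09}]\label{obs}
There exists $C>0$ such that
\[
\|w\|\le C\|\gamma S(\cdot)w\|_{L^2(0,T)},\qquad\forall w\in M^\perp.
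\]
\end{prop}

Since $S(t)$ is a contraction which maps $M$ isometrically onto itself, it preserves $M^\perp$. The energy identity and Proposition~\ref{obs} give $\rho<1$ such that
\begin{equation}\label{contract}
\|S(T)w\|\le\rho\|w\|,\qquad\forall w\in M^\perp.
\end{equation}

We call $u=S(\cdot)v$, with $v\in M$, an \emph{undamped wave}. It is $T$-periodic, satisfies $\gamma u=0$, and has the form
\begin{equation}\label{wave}
u=\sum_\kappa c_\kappa e_\kappa,\qquad c_\kappa=\frac{a_{P(\kappa)}}{P'(\kappa)},\qquad a_{-\omega}=\overline{a_\omega},
\end{equation}
where $\kappa$ runs over $P^{-1}(\Omega)$.

Let $\langle\cdot\rangle$ denote the mean over $Q:=(\R/T\Z)\times[0,L]$. If $\kappa_i=n_i/\sqrt{3N}$ with $n_i\in\Z$, then
\begin{equation}\label{orth}
\langle e_{\kappa_1}\cdots e_{\kappa_r}\rangle=
\begin{cases}1&\text{if }\sum\kappa_i=\sum\kappa_i^3=0,\\0&\text{otherwise.}\end{cases}
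\end{equation}
Indeed, the mean in time vanishes unless $\sum(n_i^3-3Nn_i)=0$. In that case $\sum n_i\equiv0\pmod3$, that is, $\sum\kappa_i\in\frac{2\pi}L\Z$, and the mean in space vanishes unless $\sum\kappa_i=0$.

\begin{defn}
A \emph{multiplier} is a smooth complex function $\Theta$ on $Q$ such that $\Theta_t+\Theta_x+\Theta_{xxx}=0$ and $\Theta(t,0)=\Theta(t,L)=0$. It is \emph{transverse} if $\int_0^Lv\,\Theta(t)\,dx=0$ for all $v\in M$ and all $t$.
\end{defn}

Let $y$ be a mild solution of $y_t=\A y-G_x$, with $G\in L^1(0,\tau;H^1)$. Integration by parts and density give, for every multiplier,
\begin{equation}\label{mult}
\Big[\int_0^Ly\Theta\,dx\Big]_0^\tau+\int_0^\tau\gamma y(t)\,\Theta_x(t,0)\,dt=\int_0^\tau\!\!\int_0^LG\,\Theta_x\,dx\,dt.
\end{equation}
In particular $\int_0^Lu\Theta\,dx$ is constant for an undamped wave $u$. Hence $\Theta$ is transverse if and only if $\langle u\Theta\rangle=0$ for all undamped waves.

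\subsection{Some properties of the nonlinear equation}

The inequality $\|y\|_\infty^2\le2\|y\|\|y_x\|$ embeds $\B_\tau$ into $L^4(0,\tau;L^\infty)$. By \eqref{flux},
\[
|(f(y)-f(z))_x|\le C(|y|+y^2)|y_x-z_x|+C(1+|y|+|z|)|y-z||z_x|.
\]
H\"older's inequality then yields, on the unit ball of $\B_\tau$,
\begin{equation}\label{lip}
\|(f(y)-f(z))_x\|_{L^1L^2}\le C_\tau\big(\|y\|_{\B_\tau}+\|z\|_{\B_\tau}\big)\|y-z\|_{\B_\tau}.
\end{equation}
For small $y_0$, the contraction principle gives a mild solution of \eqref{kdv} in $\B_T$. It is unique, by the same pointwise bound applied on short time intervals. It satisfies \eqref{energy}, because $\int_0^Lyf(y)_x\,dx=0$. Therefore it is global, and
\begin{equation}\label{apriori}
\|y\|_{\B_\tau}\le C_\tau\|y_0\|,\qquad\forall\tau>0.
\end{equation}
Solutions are always understood in this sense.

\section{Formal center manifold and dynamics near this manifold}\label{main}

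We first reduce decay to a lower bound on the dissipation.

\begin{lem}\label{reduce}
Assume that there exist $\tau,c,\delta>0$ such that
\begin{equation}\label{dissip}
\|\gamma y\|_{L^2(0,\tau)}\ge c\|y_0\|^m\quad\text{whenever }\|y_0\|\le\delta.
\end{equation}
Then $(\D_m)$ holds.
\end{lem}

\begin{proof}
By \eqref{energy}, $E_n:=\|y(n\tau)\|^2$ satisfies $E_{n+1}\le E_n(1-c^2E_n^{m-1})$. Hence $E_{n+1}^{1-m}\ge E_n^{1-m}+c^2$ as long as $E_{n+1}>0$. Summing these inequalities and using the monotonicity of $\|y(t)\|$ gives the result.
\end{proof}

Section~\ref{s-cubic} treats the cubic flux, for which $M$ is an accurate enough approximation of the center manifold. Sections~\ref{s-formal}--\ref{s-general} prove Theorem~\ref{general} and Corollary~\ref{codim}. Section~\ref{s-alt} proves Theorem~\ref{alternative}.

\subsection{A multiplier for the cubic flux}\label{s-cubic}

\begin{lem}\label{sign}
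Let $u$ be an undamped wave. Then $\Theta:=2u_x+3u_t$ is a transverse multiplier, and
\[
-\langle u^3\Theta_x\rangle\ge c\|u(0)\|^4,
\]
where $c>0$ depends only on $L$.
\end{lem}

\begin{proof}
We use \eqref{wave} and the sums of Lemma~\ref{sums}. Since $2\kappa+3P(\kappa)=\kappa P'(\kappa)$,
\[
\Theta=i\sum_\kappa\kappa\,a_{P(\kappa)}e_\kappa,\qquad
\Theta_x=-\sum_\kappa\kappa^2P'(\kappa)c_\kappa e_\kappa.
\]
The function $\Theta$ vanishes at both ends, as $u$ and $u_x$ do. If $\tilde u$ is an undamped wave with coefficients $\tilde a_\omega$, then \eqref{orth} gives
\[
\langle\tilde u\Theta\rangle=i\sum_{\omega\in\Omega}a_\omega\overline{\tilde a_\omega}\sum_{P(\kappa)=\omega}\frac{\kappa}{P'(\kappa)}=0.
\]
So $\Theta$ is transverse.

Put $\Delta_\omega:=4-27\omega^2>0$ and
\[
\Sigma:=\sum_\kappa|c_\kappa|^2=6\sum_{\omega\in\Omega}\frac{|a_\omega|^2}{\Delta_\omega}.
\]
If $\kappa_1+\kappa_2+\kappa_3=\kappa$ and $\kappa_1^3+\kappa_2^3+\kappa_3^3=\kappa^3$, then
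\[
(\kappa_1+\kappa_2)(\kappa_2+\kappa_3)(\kappa_3+\kappa_1)=0.
\]
Hence the triple is a permutation of some $(\kappa,\nu,-\nu)$. For $\kappa\ne0$, inclusion and exclusion in \eqref{orth} give
\[
\langle u^3e_{-\kappa}\rangle=3c_\kappa(\Sigma-|c_\kappa|^2).
\]
The value $\kappa=0$ does not contribute to $\Theta_x$. Therefore
\begin{align*}
-\langle u^3\Theta_x\rangle
&=3\sum_\kappa\kappa^2P'(\kappa)|c_\kappa|^2\big(\Sigma-|c_\kappa|^2\big)\\
&=3\sum_{\omega\in\Omega}|a_\omega|^2\Big(\Sigma-\frac{|a_\omega|^2}{\Delta_\omega}\Big)
\ge\frac52\,\Sigma\sum_{\omega\in\Omega}|a_\omega|^2.
\end{align*}
Both factors on the right are positive definite quadratic forms on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cubic}]
Let $\mu:=f'''(0)/6$. For all $s$ we have $|f'(s)|\le Cs^2$ and $|f(s)-\mu s^3|\le Cs^4$. In particular $\|f(y)_x\|_{L^1L^2}\le C\|y\|_{\B_\tau}^3$. Set
\[
\varepsilon_j:=\|y(jT)\|,\qquad w_j:=\Pi^\perp y(jT),\qquad D_j:=\|\gamma y\|_{L^2(jT,(j+1)T)}.
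\]
Propositions~\ref{linear} and~\ref{obs}, with \eqref{contract} and \eqref{apriori}, give
\begin{equation}\label{three}
\|w_j\|\le C(D_j+\varepsilon_j^3),\quad
D_j\le C(\|w_j\|+\varepsilon_j^3),\quad
\|w_{j+1}\|\le\rho\|w_j\|+C\varepsilon_j^3.
\end{equation}

Fix an integer $n\ge1$, write $\varepsilon:=\varepsilon_0>0$, and suppose that
\begin{equation}\label{suppose}
\|\gamma y\|_{L^2(0,(n+1)T)}\le\varepsilon^3.
\end{equation}
Then $\|w_0\|+\|w_n\|\le C\varepsilon^3$, with $C$ independent of $n$. Let $u:=S(\cdot)\Pi y_0$ and $\Theta:=2u_x+3u_t$. For small $\varepsilon$ we have $\|u(0)\|\ge\varepsilon/2$ and $\|y-u\|_{\B_{nT}}\le C_n\varepsilon^3$.

Apply \eqref{mult} with $\tau=nT$ and $G=f(y)$. Since $\Theta$ is transverse, the left side has modulus at most $C(1+\sqrt n)\varepsilon^4$. The right side equals
\[
\mu nTL\langle u^3\Theta_x\rangle+O_n(\varepsilon^5).
\]
Lemma~\ref{sign} now gives $cn\le C(1+\sqrt n)+C_n\varepsilon$, with $c,C>0$ independent of $n$. This is false if we choose first $n$ large and then $\varepsilon$ small. So \eqref{suppose} fails for all small $y_0\ne0$, and Lemma~\ref{reduce} gives $(\D_3)$.

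For the lower bound, let $y_0\in M$ be small. Choose $K$ with $\rho K+C\le\frac{1+\rho}2K$, where $C$ is the constant in \eqref{three}. We claim that $\|w_j\|\le K\varepsilon_j^3$ for all $j$. This holds for $j=0$. If it holds for $j$, then
\[
\varepsilon_{j+1}^2=\varepsilon_j^2-D_j^2\ge\varepsilon_j^2(1-C'\varepsilon_j^4).
\]
Hence $\|w_{j+1}\|\le\frac{1+\rho}2K\varepsilon_j^3\le K\varepsilon_{j+1}^3$, which proves the claim. The same inequality gives $\varepsilon_{j+1}^{-4}\le\varepsilon_j^{-4}+C''$, and \eqref{lower} follows.
\end{proof}

\subsection{Existence of a formal center manifold}\label{s-formal}

Fix a flux $f_0$. In this subsection, $f_0$ stands for its Taylor series, and all series are formal power series in $v\in M$.

\begin{lem}\label{formal}
There are homogeneous polynomial maps of degree $j\ge2$,
\[
g_j:M\to M^\perp\cap D(\A)\cap C^\infty([0,L]),\qquad X_j:M\to M,
\]
such that $Y(v):=v+\sum g_j(v)$ and $X(v):=\A v+\sum X_j(v)$ satisfy
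\begin{equation}\label{invariance}
Y'(v)X(v)=\A Y(v)-f_0(Y(v))_x.
\end{equation}
\end{lem}

\begin{proof}
The part of degree $j$ of \eqref{invariance} reads
\[
X_j(v)+g_j'(v)\A v-\A g_j(v)=R_j(v),
\]
where $R_j$ is determined by the lower degrees and has values in $C^\infty([0,L])$. Take $X_j:=\Pi R_j$. In complex coordinates which diagonalize $\A$ on $M$, each coefficient $g$ of $g_j$ must solve an equation $(i\nu-\A)g=r$, with $\nu$ real and $r$ smooth and orthogonal to $M$. By \eqref{contract}, there is a unique solution orthogonal to $M$. It is smooth, since it solves an ordinary differential equation. Uniqueness shows that $g_j$ is real.
\end{proof}

Let $h(v):=Y(v)_x|_{x=0}$ be the boundary output on this manifold. We regard $X$ as a derivation of the ring $\mathcal R$ of real formal series on $M$.

\begin{lem}\label{noether}
If $h\ne0$, there exist $J\ge1$ and $q_0,\dots,q_{J-1}\in\mathcal R$ such that
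\begin{equation}\label{ode}
X^Jh=\sum_{j<J}q_j\,X^jh,
\end{equation}
and all roots of $p(\lambda):=\lambda^J-\sum_{j<J}q_j(0)\lambda^j$ lie on the imaginary axis.
\end{lem}

\begin{proof}
The ring $\mathcal R$ is local and Noetherian, and $X$ preserves its maximal ideal $\m$. Let $I$ be the ideal generated by all the $X^jh$. Then $X$ acts on the finite-dimensional space $V:=I/\m I$, and the class of $h$ is a cyclic vector. With $J:=\dim V$, the classes of $h,\dots,X^{J-1}h$ form a basis. By Nakayama's lemma \cite[Proposition 2.8]{AM}, these series generate $I$. This gives \eqref{ode}, and $p$ is the characteristic polynomial of $X$ on $V$.

By the Artin--Rees lemma \cite[Corollary 10.10]{AM}, $I\cap\m^k\subset\m I$ for some $k$. Thus $V$ is a quotient of the invariant subspace $I/(I\cap\m^k)$ of $\mathcal R/\m^k$. On $\mathcal R/\m^k$, the operator $X$ is block triangular with respect to the degree. Its diagonal blocks are given by the linear vector field $\A v$, whose flow is periodic. Their eigenvalues are therefore imaginary.
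\end{proof}

We define the finite set
\[
\Lambda(f_0):=\{\omega\in\R;\ p(-i\omega)=0\}.
\]
If $h=0$ we put $J:=0$ and $\Lambda(f_0):=\emptyset$. This is the case when $f_0$ is \emph{flat}, that is, when its Taylor series vanishes.

\subsection{Dynamics near the formal center manifold}

\begin{defn}
A unit vector $v_*\in M$ is \emph{silent to order $m$} for the flux $f$ if there are solutions $y^k$ of \eqref{kdv} such that $\delta_k:=\|y^k(0)\|\to0$, $y^k(0)/\delta_k\to v_*$, and
\[
\|\gamma y^k\|_{L^2(0,\tau)}=o(\delta_k^m)\quad\text{for every }\tau>0.
\]
\end{defn}

Such a vector exists whenever $(\D_m)$ fails. Indeed, \eqref{dissip} then fails with $\tau=k$ and $c=\delta=1/k$, which provides $y^k$. Proposition~\ref{obs} and \eqref{lip} give $\|\Pi^\perp y^k(0)\|=O(\delta_k^2)$. Hence a subsequence of $y^k(0)/\delta_k$ converges to a unit vector of $M$.

The point of the next result is that the excluded set $\Lambda(f_0)$ does not depend on $m$.

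\begin{prop}\label{silent}
Let $f$ satisfy \eqref{pert} with $m\ge2$ and $\mu\ne0$. Let $v_*$ be silent to order $m$ for $f$, and let $u:=S(\cdot)v_*$. Then
\[
\langle u^m\Theta_x\rangle=0
\]
for every transverse multiplier $\Theta=e^{i\omega t}\theta(x)$ with $\omega\notin\Lambda(f_0)$.
\end{prop}

\begin{proof}
A superscript $[m]$ denotes truncation at degree $m$. In Steps 1 and 2, estimates and limits are taken on an arbitrary fixed interval $[0,\tau]$.

\emph{Step 1: comparison with the manifold.} Let $v_k$ solve $\dot v_k=X^{[m]}(v_k)$ with $v_k(0)=\Pi y^k(0)$. Then $v_k/\delta_k\to u$ uniformly. Set
\[
\bar y^k:=Y^{[m]}(v_k),\qquad z^k:=y^k-\bar y^k.
\]
We have $z^k(0)\in M^\perp$. By \eqref{invariance}, \eqref{pert} and Taylor's formula,
\begin{equation}\label{zeq}
z^k_t=\A z^k-\big(f(y^k)-f(\bar y^k)\big)_x-\mu\delta_k^m(u^m)_x+o(\delta_k^m),
\end{equation}
with the remainder measured in $L^1L^2$.

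Next put $\eta^k_j:=(X^jh)^{[m]}(v_k)$ for $0\le j<J$, so that $\gamma\bar y^k=\eta_0^k$. By \eqref{ode}, the vector $\eta^k\in\R^J$ satisfies
\begin{equation}\label{etaeq}
\dot\eta^k=\big(\mathsf C+O(\delta_k)\big)\eta^k+O(\delta_k^{m+1}),
\end{equation}
where $\mathsf C$ is the companion matrix of $p$. If $J=0$, all terms containing $\eta$ are read as zero.

\emph{Step 2: passage to the limit.} Normalize by
\[
\sigma_k:=\delta_k^m+\|z^k(0)\|+|\eta^k(0)|.
\]
After extraction, $\delta_k^m/\sigma_k\to b\in[0,1]$ and $\eta^k(0)/\sigma_k$ converges. By \eqref{etaeq}, $\eta^k/\sigma_k$ tends uniformly to a solution $\eta$ of $\dot\eta=\mathsf C\eta$. In other words, $p(d/dt)\eta_0=0$ and $\eta_j=\eta_0^{(j)}$.

From \eqref{zeq}, \eqref{lip} and Proposition~\ref{linear}, we get $\|z^k\|_{\B_\tau}=O(\sigma_k)$. The difference of fluxes in \eqref{zeq} is then $O(\delta_k\sigma_k)$ in $L^1L^2$. Let $Z_1$ solve $\partial_tZ_1=\A Z_1-\mu(u^m)_x$ with $Z_1(0)=0$. Since $\gamma y^k=o(\sigma_k)$,
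\[
\gamma S(\cdot)\frac{z^k(0)}{\sigma_k}\longrightarrow-\eta_0-b\,\gamma Z_1\quad\text{in }L^2(0,\tau).
\]
By Proposition~\ref{obs}, $z^k(0)/\sigma_k$ converges strongly to some $w\in M^\perp$. With $Z:=S(\cdot)w+bZ_1$, we obtain
\begin{equation}\label{limit}
\gamma Z=-\eta_0\ \text{ on }(0,\infty),\qquad b+\|w\|+|\eta(0)|=1.
\end{equation}

\emph{Step 3: $b$ is positive.} If $b=0$, then $\gamma Z\in L^2(0,\infty)$ by the energy identity. The function $\eta_0$ is an exponential polynomial with imaginary exponents, so it must vanish. Then $\eta=0$, and $w=0$ by Proposition~\ref{obs}. This contradicts \eqref{limit}.

\emph{Step 4: averaging.} The source in the equation for $Z$ is periodic, so $\Pi^\perp Z$ is bounded by \eqref{contract}. Since undamped waves have zero output, the norms $\|\gamma Z\|_{L^2(jT,(j+1)T)}$ are bounded too. Hence $\eta_0$ has no polynomial growth: it is a linear combination of the functions $e^{\lambda t}$ with $p(\lambda)=0$. As $\omega\notin\Lambda(f_0)$, the integral $\int_0^{nT}\eta_0e^{i\omega t}\,dt$ is bounded in $n$.

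Apply \eqref{mult} to $Z$ with $\tau=nT$. Since $\Theta$ is transverse, the left side is bounded in $n$. The right side equals $b\mu nTL\langle u^m\Theta_x\rangle$. The conclusion follows.
\end{proof}

\subsection{Radiation of high powers}\label{s-general}

We need multipliers of high frequency. For large $n$, let $\omega_n:=2\pi n/T$. The equation $P(\kappa)=\omega_n$ has one real root $\kappa_n$, and two complex roots
\[
\kappa_n^\pm=-\frac{\kappa_n}2\pm i\sqrt{\tfrac34\kappa_n^2-1}.
\]
We have $\kappa_n\to\infty$ and $\kappa_{n+1}-\kappa_n\to0$. Set
\[
\Theta^n:=e^{i\omega_nt}\Big(e^{i\kappa_nx}+\alpha_ne^{i\kappa_n^+x}+\beta_ne^{i\kappa_n^-(x-L)}\Big).
\]
The two Dirichlet conditions form a linear system for $(\alpha_n,\beta_n)$ whose matrix tends to the identity. They therefore determine bounded coefficients. The resulting multiplier is transverse, because $-\omega_n\notin\Omega$. Moreover,
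\begin{equation}\label{interior}
\frac{\Theta^n_x(t,x)}{i\kappa_n}=e^{i(\omega_nt+\kappa_nx)}+o(1)\quad\text{for }0<x<L.
\end{equation}

\begin{lem}\label{points}
Let $\nu$ be a measure supported on finitely many points of $Q$ with $0<x<L$. If $\int\Theta^n_x\,d\nu=0$ for all large $n$, then $\nu=0$.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_r\in\R/T\Z$ be the distinct times of these points. Put $G_j(\kappa):=\int_{\{t=t_j\}}e^{i\kappa x}\,d\nu$. By \eqref{interior},
\[
\sum_{j=1}^re^{2\pi int_j/T}G_j(\kappa_n)\longrightarrow0.
\]
Use this with $n,n+1,\dots,n+r-1$. The functions $G_j$ are Lipschitz, so each $\kappa_{n+l}$ may be replaced by $\kappa_n$. Inverting a fixed Vandermonde matrix gives $G_j(\kappa_n)\to0$. Since the gaps between the $\kappa_n$ tend to zero, $G_j(\kappa)\to0$ as $\kappa\to\infty$. A trigonometric sum with this property is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
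Suppose that, for arbitrarily large $m$, some flux of the form \eqref{pert} fails $(\D_m)$. For each such $m$, choose a unit vector which is silent to order $m$, and let $u_m$ be the corresponding undamped wave. By Proposition~\ref{silent}, there is $n_0$, independent of $m$, such that
\begin{equation}\label{vanish}
\langle u_m^m\,\Theta^n_x\rangle=0,\qquad\forall n\ge n_0.
\end{equation}
After extraction, the parity of $m$ is fixed and $u_m$ converges uniformly to an undamped wave $u\ne0$. We may also assume that the signed measures
\[
\nu_m:=\frac{u_m^m\,dt\,dx}{\int_Q|u_m|^m\,dt\,dx}
\]
converge weakly to a measure $\nu$.

Let $\lambda:=\max_Q|u|$ and $K_\pm:=\{u=\pm\lambda\}$. Outside a given neighborhood of $K_+\cup K_-$, we have $|u_m|\le\lambda-2\epsilon$ for some $\epsilon>0$ and all large $m$. On the other hand, $|u_m|\ge\lambda-\epsilon$ on a fixed nonempty open set. So the mass of $|\nu_m|$ outside the neighborhood tends to zero. Near each of the disjoint compact sets $K_+$ and $K_-$, the measures $\nu_m$ have a fixed sign. Hence
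\begin{equation}\label{mass}
\operatorname{supp}\nu\subset K_+\cup K_-,\qquad|\nu(K_+)|+|\nu(K_-)|=1.
\end{equation}

\emph{Case 1: $u$ depends on time.} By Lemma~\ref{finite}, the sets $K_\pm$ are finite. They avoid $x=0$ and $x=L$, where $u$ vanishes. Passing to the limit in \eqref{vanish} gives $\int\Theta^n_x\,d\nu=0$ for $n\ge n_0$. Then $\nu=0$ by Lemma~\ref{points}, which contradicts \eqref{mass}.

\emph{Case 2: $u$ is stationary.} Then $L\in2\pi\N$ and $u$ is a nonzero multiple of $1-\cos x$. The function $\sin x$ is a transverse multiplier, since the time average of any undamped wave is a multiple of $1-\cos x$.

If $f_0$ is flat, then $\Lambda(f_0)=\emptyset$. Proposition~\ref{silent} gives $\langle u_m^m\cos x\rangle=0$, and so $\int\cos x\,d\nu=0$. But one of the sets $K_\pm$ is empty, and $\cos x=-1$ on the other. This contradicts \eqref{mass}.

If $f_0$ is not flat, write $f_0(s)=\mu_0s^k+O(s^{k+1})$ with $\mu_0\ne0$. For $m>k$, the perturbed flux has the same leading term, and a vector which is silent to order $m$ is also silent to order $k$. We apply Proposition~\ref{silent} with the zero flux in place of $f_0$ and with $k$ in place of $m$. It gives $\langle u_m^k\cos x\rangle=0$, hence $\langle u^k\cos x\rangle=0$. This is impossible, because
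\[
\int_0^L(1-\cos x)^k\cos x\,dx=-k\int_0^L(1-\cos x)^{k-1}\sin^2x\,dx<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{codim}]
For $L\notin\mathcal N$, the observability inequality holds on all of $L^2(0,L)$ \cite{R}. With \eqref{lip}, it gives \eqref{dissip} for every flux. So only the countable set $\mathcal N$ matters.

For $L\in\mathcal N$ and $n\ge2$, let $\mathcal E_{L,n}$ be the set of Taylor series of the fluxes $f_0$ which have no property $(\D_m)$ at $L$ and satisfy $m_0(f_0,L)\le n$. The union of these sets is the set of exceptional series. By Theorem~\ref{general}, two distinct elements of $\mathcal E_{L,n}$ cannot agree up to degree $n$. This proves the first assertion.

For the second, enumerate $\mathcal N=\{L_1,L_2,\dots\}$, and let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. Define inductively
\[
f_j:=f_{j-1}+\mu_js^{m_j}\chi,\qquad m_j\ge\max\{n,2,m_0(f_{j-1},L_j)\}.
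\]
Take $m_j$ strictly increasing, and $\mu_j\ne0$ so small that the series converges in $C^\infty$ to a sum as small as desired. The limit $f$ satisfies $f-f_{j-1}=\mu_js^{m_j}+O(s^{m_j+1})$. Hence it has $(\D_{m_j})$ at $L_j$ for every $j$.
\end{proof}

\subsection{The alternative for polynomial fluxes}\label{s-alt}

\begin{proof}[Proof of Theorem~\ref{alternative}]
The map $y\mapsto f(y)_x$ is a continuous polynomial from $\B_\tau$ to $L^1L^2$. By the implicit function theorem,
\[
\Phi_n:y_0\mapsto\gamma y\in L^2(0,nT)
\]
is real analytic near $0$. The derivative $\Phi_1'(0)$ vanishes on $M$. By Proposition~\ref{obs}, its restriction to $M^\perp$ has a bounded left inverse $\mathcal L$. Thus $y_0\mapsto(\Pi y_0,\mathcal L\Phi_1(y_0))$ is a local analytic diffeomorphism. Let $\Gamma(v)$ be the preimage of $(v,0)$. Near $0$,
\begin{equation}\label{graph}
\|y_0-\Gamma(\Pi y_0)\|\le C\|\Phi_1(y_0)\|_{L^2}.
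\end{equation}

The functions $\psi_n(v):=\|\Phi_n(\Gamma(v))\|^2_{L^2}$ are analytic near $0\in M$, and the germs of their zero sets decrease with $n$. The ring of analytic germs is Noetherian. So, for some $n$, the functions $\psi_n$ and $\psi_{n+1}$ have the same zeros near $0$.

Suppose first that $0$ is an isolated zero of $\psi_n$. The \L ojasiewicz inequality \cite[Theorem 6.4]{BM} gives an integer $m\ge2$ such that $\psi_n(v)\ge\|v\|^{2m}$ near $0$. By \eqref{graph}, $\|\Pi y_0\|^m\le C\|\Phi_n(y_0)\|_{L^2}$. A second use of \eqref{graph} gives \eqref{dissip}, and hence $(\D_m)$.

Otherwise there are arbitrarily small $y_0\ne0$ with $\Phi_n(y_0)=0$. By \eqref{graph} and the choice of $n$, every sufficiently small zero of $\Phi_n$ is a zero of $\Phi_{n+1}$. Then $y(T)$ has the same norm as $y_0$ and is again a zero of $\Phi_n$. By induction, $\gamma y=0$ on $(0,\infty)$, and the norm is conserved.
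\end{proof}

\section{Conclusion and future works}\label{concl}

Critical lengths do not prevent local asymptotic stability for the modified KdV equation, nor for any flux outside a set of infinite codimension, whatever the dimension of $M$.

We know of no exceptional series other than the zero series, and it is natural to expect that there is none. This would include the KdV flux left aside in Remark~\ref{short}. The integer $m_0$ comes from a Noetherian argument and from compactness, so an effective bound would require a different proof. Finally, one may ask for which other odd fluxes the multiplier $2u_x+3u_t$ keeps its sign at every critical length.

\appendix
\section{On the undamped waves}

\begin{lem}\label{sums}
Assume that $P(\kappa)=\omega$ has three distinct real roots, and let $\Delta:=4-27\omega^2$. With sums taken over these roots,
\begin{gather*}
\sum\frac1{P'(\kappa)}=\sum\frac\kappa{P'(\kappa)}=0,\qquad\sum\frac{\kappa^2}{P'(\kappa)}=1,\\
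\sum\frac1{P'(\kappa)^2}=\frac6\Delta,\qquad\sum\frac{\kappa^2}{P'(\kappa)^3}=\frac1\Delta.
\end{gather*}
\end{lem}

\begin{proof}
The first line follows by expanding at infinity the partial fraction decomposition of $1/(P-\omega)$. Put $r_j:=1/P'(\kappa_j)$. Since $\sum\kappa_j^2=2$, we have $\sum P'(\kappa_j)=3$. Also $\prod P'(\kappa_j)=-\Delta$. The elementary symmetric functions of the $r_j$ are therefore $0$, $-3/\Delta$ and $-1/\Delta$. Hence $\sum r_j^2=6/\Delta$ and $\sum r_j^3=-3/\Delta$. The last identity follows from $\kappa^2=(P'(\kappa)+1)/3$.
\end{proof}

\begin{lem}\label{finite}
Let $u$ be an undamped wave which depends on time, and let $\lambda\ne0$ be real. Then the set $\{u=\lambda,\ u_t=u_x=0\}\subset Q$ is finite.
\end{lem}

\begin{proof}
The function $u-\lambda$ is a Laurent polynomial in $\xi=e^{ix/\sqrt{3N}}$ and $\zeta=e^{2\pi it/T}$, and $(t,x)\mapsto(\zeta,\xi)$ is injective on $Q$. After rescaling the axes, its exponents are the points $(\kappa,P(\kappa))$, where $\kappa$ runs over a finite symmetric set $\mathcal K$. If $\kappa\in\mathcal K$ and $P(\kappa)\ne0$, then $\mathcal K$ contains all three roots of $P=P(\kappa)$. In particular, the top side of the Newton polygon is horizontal and contains three exponents.

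We claim that every supporting line of the polygon which contains three exponents is horizontal. Such a line is the graph of an affine function $\ell$. By central symmetry, we may assume that the polygon lies below it. Then
\[
P(\kappa)-\ell(\kappa)=(\kappa-\kappa_1)(\kappa-\kappa_2)(\kappa-\kappa_3)\le0\quad\text{on }\mathcal K,
\]
where $\kappa_1<\kappa_2<\kappa_3$ belong to $\mathcal K$ and have sum zero. It follows that $\kappa_3=\max\mathcal K$, and that $(\kappa_1,\kappa_2)$ is the component of $\R\setminus\mathcal K$ containing $-\kappa_3/2$. So the line is unique. It must be the top side, which proves the claim.

Suppose that the set in the statement is infinite. A reduced plane curve has only finitely many singular points. Hence $u-\lambda$ has a repeated irreducible factor $R$, not a monomial, which vanishes at some point $(t_0,x_0)$ of this set.

Assume that $R$ contains two different powers of $\zeta$. Then its Newton polygon, possibly a segment, has a side which is not horizontal. The part of $u-\lambda$ supported on the face with the same outer normal is divisible by the square of a non-monomial. Monomials and binomials have no such divisor, so this face contains three exponents. This contradicts the claim.

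Therefore $R$ is a monomial times $\xi-e^{ix_0/\sqrt{3N}}$. This means that $u(t,x_0)=\lambda$ and $u_x(t,x_0)=0$ for all $t$. Taking time averages gives
\[
a_0(\cos x_0-1)=\lambda\ne0,\qquad a_0\sin x_0=0,
\]
so $x_0/\pi$ is an odd integer.

On the other hand, $\varphi_\omega(x_0)=\varphi_\omega'(x_0)=0$ for some $\omega\ne0$. By Lemma~\ref{sums}, these two independent linear relations force the three numbers $e^{i\kappa x_0}$, with $P(\kappa)=\omega$, to be equal. The consecutive gaps between the roots are then $2\pi j/x_0$ and $2\pi l/x_0$, with $j,l\in\N^*$. The sum of the squared differences of the roots is $6$, so
\[
3(x_0/\pi)^2=4(j^2+jl+l^2).
\]
The left side is odd and the right side is even, which is a contradiction.
\end{proof}

\end{document}
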